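# Controlling False Discoveries in Linear Regression with an Arbitrary Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** When predictors outnumber observations, existing guarantees for the false discovery rate (FDR) rely on the design. Either the law of the covariates is known, or the design is well conditioned and the test statistics are weakly dependent. We show that these conditions can be replaced by a symmetry of the coefficients. Suppose that the coefficients have arbitrary unknown magnitudes, random positions and random signs. We construct a procedure, based on Gaussian perturbations of the response, that controls both the FDR and the tail of the false discovery proportion in finite samples for every design. For regular spike-and-slab priors with a fixed fraction of signals, it attains the power of the Bayes oracle along every sequence of designs with bounded column norms, without knowing the prior. For sparse priors, we prove a non-asymptotic decorrelation inequality that holds for every design, noise law and effect distribution. It shows that the posterior mean estimates the realized number of false discoveries in a top-$k$ list consistently, with no weak dependence assumption. Two examples show that oracle power is lost if sign symmetry is dropped or if uniformity over effect distributions is demanded.

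## 1 Introduction

Consider the linear model

$$y=X\beta+\varepsilon,\qquad X=(x_1,\dots,x_p)\in\mathbb R^{n\times p}.\tag{1}$$

For a set $A$ of predictors, let $\mathrm{FD}(A)=\#\{j\in A:\beta_j=0\}$ and $\mathrm{TD}(A)=|A|-\mathrm{FD}(A)$. A selected set $\hat{\mathcal S}$ has false discovery proportion $\mathrm{FDP}=\mathrm{FD}(\hat{\mathcal S})/(|\hat{\mathcal S}|\vee1)$, and its FDR is $\mathbb E[\mathrm{FDP}]$.

Xing, Zhao and Liu (2019) asked how to control the FDR with high power when $p$ is large, the predictors are highly correlated, and their distribution is unknown. They also asked how many false discoveries a list of the top $k$ predictors contains. Their Gaussian mirror method addresses both questions asymptotically under weak dependence. For $p>n$, its theory also needs a compatibility condition and a lower bound on the nonzero coefficients.

Designs of full column rank are now well understood. Fixed-X knockoffs (Barber and Candès, 2015) and conditional calibration (Fithian and Lei, 2022) give finite-sample control. The Benjamini–Hochberg procedure can exceed its level under Gaussian correlation (Dobriban, 2026; Lei, 2026), but its FDR at level $q$ is always $O(q\log(1/q))$ (Wei, 2026).

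Less is known for $p>n$. Model-X knockoffs (Candès et al., 2018) need the law of the covariates. Debiasing (Javanmard and Javadi, 2019) needs eigenvalue conditions and strong sparsity. Later mirror methods (Dai et al., 2023; Guo, Lin and Liu, 2026) retain weak dependence, and Zhang (2026) shows that the mirror threshold can have FDR near one without it.

Some assumption is unavoidable, since $X\beta$ does not determine $\beta$. We place it on the coefficients: their law is unchanged by permutations and sign changes. The magnitudes, including the number of zeros, are arbitrary. This is the compound decision viewpoint of Robbins (1951), and the simulations of Xing, Zhao and Liu satisfy it. Our results are as follows.

1. One procedure controls the FDR and the FDP in finite samples for every matrix $X$ (Theorem 1).
2. With a fixed fraction of signals, it is asymptotically as powerful as any procedure that controls the FDP at a slightly smaller level, even one that knows the prior (Theorem 2). There is no condition on $n/p$, the spectrum of $X$, or collinearity.
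3. Its bounds on the number of false discoveries are asymptotically exact for the perturbed version of any selection rule (Theorem 3).
4. Under any sparse i.i.d. prior, the null indicators are weakly dependent given the data, whatever the design and the noise (Theorem 4).

These results concern what is statistically possible. The procedure, like the oracle it matches, is not computationally efficient.

Sections 2 and 3 construct the procedure, and Section 4 states its validity and power. Section 5 concerns the number of false discoveries. Section 6 gives two impossibility examples, and Section 7 discusses limitations. All proofs are in the Appendix.

**Notations.** We take $p\ge3$. The $N(0,h^2)$ density is $\varphi_h$, with $\varphi=\varphi_1$, and $\mathrm{TV}$ is total variation distance. Put $I_j=\mathbf 1\{\beta_j\ne0\}$, $p_1=\sum_jI_j$ and $[x]_0^1=\min\{1,\max\{0,x\}\}$. The countable set $\mathcal K$ consists of the compactly supported step functions on $\mathbb R$ with rational values and breakpoints. It is dense in $L^1$. A *rule* is a measurable map $f:\mathbb R^n\to[0,1]^p$, which may depend on $X$. We read $f_j(y)$ as the probability of selecting $j$.

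## 2 The Perturbation Methodology

The first assumption is used for validity, and the second for asymptotic statements.

**Assumption 1.** The noise is $\varepsilon\sim N(0,\mathrm{Id}_n)$, independent of $\beta$. The law of $\beta$ is invariant under permutations and sign changes of the coordinates.

For $b\in[0,\infty)^p$, let $P_b$ be the model in which $\beta$ is a uniformly random signed permutation of $b$. Every model satisfying Assumption 1 is a mixture of these. Write $\pi_b=\frac1{2p}\sum_j(\delta_{b_j}+\delta_{-b_j})$.

**Assumption 2.** Assumption 1 holds and $p\to\infty$, with $n$ arbitrary and $\|x_j\|\le1$ for all $j$. The $\beta_j$ are i.i.d. from a fixed law $\pi=(1-\rho)\delta_0+\rho G$, where $0<\rho<1/2$. The law $G$ has a symmetric density $g$ such that, for some $c>0$,

$$g(u)\ge ce^{-u^2/c}\ \text{ for all }u,\qquad \int e^{c|u|}g(u)\,du<\infty .$$

Centered Gaussian and Laplace laws qualify, as do symmetric finite Gaussian mixtures. The procedure has a confidence parameter $\delta\in(0,q)$, where $q$ is the target FDR. Under Assumption 2 we always take $\delta=1/\log p$.

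### 2.1 Perturbing the response

Let $a=Ux_J$, where $J$ is uniform on $\{1,\dots,p\}$ and $U\sim N(0,1)$ is independent of $J$. Let $a_i=U_ix_{J_i}$ be independent copies. Put $m=\lceil\log^{10}p\rceil$, and let $N\sim\mathrm{Poisson}(m)$ be independent of these variables.

**Definition 1.** For a rule $f$ and $h>0$, set

$$\bar f(y)=\mathbb E f(y+a_1+\dots+a_N),\qquad f_j^h(y)=\int\bar f_j(y+ux_j)\varphi_h(u)\,du,$$

where the expectation is taken with $y$ fixed. With independent uniform variables $\xi_j$ on $[0,1]$ and $\kappa\in\mathcal K$, set

$$\hat{\mathcal S}(f,h)=\{j:\xi_j\le f_j^h(y)\},\qquad \widehat{\mathrm{FD}}(f,\kappa)=\sum_j\int\bar f_j(y+ux_j)\kappa(u)\,du .$$

As in the Gaussian mirror, the second perturbation acts on one variable at a time. The first adds a few artificial signals and averages over them. Its role is like that of resampling in bagging, which stabilizes arbitrary algorithms (Soloff, Barber and Willett, 2024).

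For a law $\nu$ on $\mathbb R$, define $K_\nu=\nu(\{0\})\varphi_h-\nu*\kappa$. The next lemma reduces the error of $\widehat{\mathrm{FD}}$ to this function of one variable.

**Lemma 1.** *Fix $h>0$, $\kappa\in\mathcal K$ and $B\ge1$. Let $\beta$ be a uniformly random permutation of a fixed vector with empirical law $\nu$, where $\nu(|u|\ge B)\le1/2$. Let $\varepsilon$ be independent of $\beta$. For every $X$ and $f$, there are a random function $\chi:\mathbb R\to[0,1]$ and a random variable $D$ such that*

$$\left|\frac{\mathrm{FD}(\hat{\mathcal S}(f,h))-\widehat{\mathrm{FD}}(f,\kappa)}p-\int\chi K_\nu-D\right|\le\|\kappa\|_1\,\nu(|u|\ge B)$$

*and $\mathbb ED^2\le C(m^{-1/2}+p^{-1})$. The constant $C$ depends only on $(B,h,\kappa)$.*

Under Assumption 2, define the finite signed measure

$$\Gamma=\sum_{k\ge0}\Big(-\frac{\rho}{1-\rho}\Big)^kG^{*k},\qquad\text{so that}\qquad \pi*\Gamma=(1-\rho)\delta_0 .\tag{2}$$

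Then $K_\pi$ is small when $\kappa$ is close to $\varphi_h*\Gamma$. It remains to learn enough about $\pi$ from the data.

### 2.2 A confidence set for the magnitudes

Put

$$z=X^\top(\mathrm{Id}+XX^\top)^{-1}y,\qquad H=X^\top(\mathrm{Id}+XX^\top)^{-1}X .$$

Then $0\preceq H\preceq\mathrm{Id}$ and $z=H\beta+\zeta$, with $\zeta\sim N(0,H-H^2)$. Let $\Pi_A$ be the projection onto the span of the columns of $H$ indexed by $A$. For rational $\eta\in(0,1]$ and $t>0$, define

$$T_\eta(z)=p^{-1/2}\max_{|A|\le\eta p}\|\Pi_Az\|,\qquad C_t(z)=\frac1p\sum_j\cos(tz_j).$$

The statistics $C_t$ describe the bulk of the coefficients, and the $T_\eta$ detect small sets of very large ones. Note that $T_1(z)=\|z\|/\sqrt p$, since $z$ lies in the range of $H$.

List all the $\tanh T_\eta$ and $C_t$ in a fixed order as $V_1,V_2,\dots$. Let $\mathrm{cell}_r(y)=(\lfloor rV_i\rfloor)_{i\le r}$, which takes at most $(2r+1)^r$ values. With $Y$ a response drawn under $P_b$, define

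$$\mathcal C(y)=\Big\{b:\ P_b\{\mathrm{cell}_r(Y)=\mathrm{cell}_r(y)\}\ge\delta\,2^{-r-1}(2r+1)^{-r}\ \text{ for }r=1,\dots,p\Big\}.\tag{3}$$

**Lemma 2.** *(a) For every $X$ and $b$, we have $P_b\{b\notin\mathcal C(y)\}\le\delta/2$.*

*(b) Suppose Assumption 2 holds and $\liminf\operatorname{tr}(H)/p>0$. For every weak neighborhood $\mathcal N$ of $\pi$, with probability tending to one, $\pi_b\in\mathcal N$ for all $b\in\mathcal C(y)$.*

The trace condition will not appear in Theorem 2. When $\operatorname{tr}(H)/p\to0$, the oracle has no power either.

## 3 Learning the Optimal Ranking

### 3.1 Literature on empirical Bayes regression

Under a known prior, let $w_j=\mathbb P(\beta_j\ne0\mid y)$. The *Bayes oracle* $\mathcal S_q^*$ ranks the predictors by decreasing $w_j$. It selects the longest initial list on which the average of $1-w_j$ is at most $q$ (Müller et al., 2004; Sun and Cai, 2007).

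Estimation of the prior in (1) has been studied by Mukherjee, Sen and Sen (2023), Fan, Shen, Wang and Wu (2026), and Han and Zhang (2026). Lemma 2 belongs to this line of work, but must also exclude unbounded alternatives. Lee and Deb (2026) compare estimated and oracle posteriors in a parametric mean-field setting.

For an arbitrary design, consistency of the estimated prior does not by itself give consistency of the $w_j$. A small error in the prior is repeated over $p$ coordinates, and the posterior may have several distant modes. We therefore learn ratios of the marginal density of $y$, as in the Robbins–Tweedie approach to normal means (Efron, 2011).

### 3.2 Rules that do not use the prior

Put $\ell=\log^2p$ and $d=\lceil16\ell^2\rceil$. Partition the laws $\nu$ on $[-\ell,\ell]$ by the values of $\lfloor p^2\int u^k\,d\nu\rfloor$, $1\le k\le d$. Let $\mathcal M$ contain one law from each part.

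Draw $\nu$ uniformly from $\mathcal M$, and then draw $\beta$ with i.i.d. coordinates from $\nu$. Let $\psi_t$ be the resulting density of $X\beta+\varepsilon+a_1+\dots+a_t$. For $\alpha\in\mathcal K$ and rational $\theta$, define

$$\hat L_j(u;y)=\frac1m\sum_{t=0}^{m-1}\frac{\psi_t(y-ux_j)}{\psi_{t+1}(y)},\qquad f_j^{\alpha,\theta}(y)=\Big[\int\hat L_j(u;y)\alpha(u)\,du-\theta\Big]_0^1 .\tag{4}$$

Mixing over a net follows Yang and Barron (1999), and moment matching follows Ghosal and van der Vaart (2001).

The next lemma says that the perturbations barely change the statistical experiment.

**Lemma 3.** *Under Assumption 2:*

*(a) $\mathrm{TV}(\beta,\beta+Ue_J)=o(1/m)$, where $e_j$ is the $j$th coordinate vector.*

*(b) Let $y'=y+a_1+\dots+a_N+hU_0x_j$, with an independent $U_0\sim N(0,1)$. Then $\mathrm{TV}\{(I_j,y'),(I_j,y)\}\le h+o(1)$, uniformly in $j$.*

**Lemma 4.** *Suppose Assumption 2 holds. Let $R(w)=[(w-\theta)/\epsilon]_0^1$, with $\theta$ and $\epsilon>0$ rational. For every $\eta>0$, there are a rule $f$ of the form (4) and a rational $h>0$, with parameters not depending on $p$, such that*

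$$\limsup_p\frac1p\sum_j\mathbb E|f_j^h(y)-R(w_j)|\le\eta .$$

Let the library $\mathcal F$ consist of the rules (4) and any countable collection of further rules, such as Lasso selections. Enumerate all triples $(f,h,\kappa)$ with $f\in\mathcal F$, rational $h>0$ and $\kappa\in\mathcal K$, in an order that does not depend on $p$.

**Algorithm 1.**

1. Compute $\mathcal C(y)$ from (3).
2. For $r=1,\dots,p$, using the $r$th triple:
   - Compute $\hat{\mathcal S}_r=\hat{\mathcal S}(f,h)$ and $\widehat{\mathrm{FD}}_r=\widehat{\mathrm{FD}}(f,\kappa)$.
   - Let $\gamma_r(b)$ be the $(1-\delta2^{-r-1})$-quantile of $\mathrm{FD}(\hat{\mathcal S}_r)-\widehat{\mathrm{FD}}_r$ under $P_b$.
   - Set $\overline{\mathrm{FD}}_r=\min\{|\hat{\mathcal S}_r|,\ \widehat{\mathrm{FD}}_r+\sup_{b\in\mathcal C(y)}\gamma_r(b)\}$. If $\mathcal C(y)$ is empty, set $\overline{\mathrm{FD}}_r=|\hat{\mathcal S}_r|$.
3. Among the indices with $\overline{\mathrm{FD}}_r\le(q-\delta)|\hat{\mathcal S}_r|$, choose one that maximizes $|\hat{\mathcal S}_r|-\overline{\mathrm{FD}}_r$. Output $\hat{\mathcal S}=\hat{\mathcal S}_r$, or the empty set if no index qualifies.

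Maximizing over a confidence set for the nuisance parameter is the device of Berger and Boos (1994).

## 4 Theoretical Properties

**Theorem 1.** *Under Assumption 1, for every $n$, $p$ and $X$,*

$$\mathbb P\{\mathrm{FD}(\hat{\mathcal S}_r)\le\overline{\mathrm{FD}}_r\text{ for all }r\le p\}\ge1-\delta .$$

*Consequently, Algorithm 1 has $\mathbb P(\mathrm{FDP}>q)\le\delta$ and $\mathrm{FDR}\le q$.*

Theorem 1 also covers every fixed $\beta$ when $X$ is random, independent of $\varepsilon$, and invariant in law under signed permutations of its columns. One first applies a random signed permutation to the columns. The transformed coefficients then satisfy Assumption 1, given the transformed design.

Validity is built into the algorithm. Our main result is that it costs no power, on any design.

**Theorem 2.** *Suppose Assumption 2 holds and $0<q'<q<1/2$. Then Algorithm 1 satisfies*

$$\mathbb E\,\mathrm{TD}(\hat{\mathcal S})\ge\mathbb E\,\mathrm{TD}(\mathcal S_{q'}^*)-o(p).$$

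*The same inequality holds with $\mathcal S^*_{q'}$ replaced by any sequence of procedures, possibly depending on $\pi$, for which $\mathbb P(\mathrm{FDP}>q')\to0$.*

The sequence of designs is arbitrary, so the $o(p)$ term in the display is uniform over all $n$ and all $X$ with $\|x_j\|\le1$. This includes equicorrelated designs, designs with repeated columns, and normalized genotype matrices.

The second assertion of Theorem 2 follows from the first and the next lemma.

**Lemma 5.** *Let the $\beta_j$ be i.i.d. with $s=\mathbb Ep_1\to\infty$, and let $0<q'<q''<1/2$. If a procedure $\mathcal S'$ has $\mathbb P(\mathrm{FDP}>q')\to0$, then $\mathbb E\,\mathrm{TD}(\mathcal S')\le\mathbb E\,\mathrm{TD}(\mathcal S^*_{q''})+o(s)$.*

## 5 Estimating the Number of False Discoveries

The bounds of Theorem 1 are asymptotically exact, even for rules with no continuity properties.

**Theorem 3.** *Suppose Assumption 2 holds and $\liminf\operatorname{tr}(H)/p>0$. For every $f\in\mathcal F$, rational $h>0$ and $\epsilon>0$, there is a fixed index $r$ with $\hat{\mathcal S}_r=\hat{\mathcal S}(f,h)$ such that*

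$$\mathbb P\{\mathrm{FD}(\hat{\mathcal S}_r)\le\overline{\mathrm{FD}}_r\le\mathrm{FD}(\hat{\mathcal S}_r)+\epsilon p\}\to1 .$$

By Lemma 3(b), replacing $f$ by its perturbed version changes the expected numbers of true and false discoveries by at most $(h+o(1))p$.

When the signals are sparse, an error of $\epsilon p$ is too large. The next theorem gives accuracy on the scale of the number of signals. It uses neither Assumption 1 nor Assumption 2, but its estimator depends on the prior.

**Theorem 4.** *Let the $\beta_j$ be i.i.d. from $(1-\rho)\delta_0+\rho G$, where $G$ is any law with $G(\{0\})=0$, $\rho<1$ and $s=\rho p\ge1$. Let $X$ be any matrix, and let $\varepsilon$ be any random vector independent of $\beta$. Then*

$$\mathbb E\sum_{j,k}\operatorname{Cov}(I_j,I_k\mid y)^2\le7s^{3/2}+4\rho s^2 .\tag{5}$$

*Hence every selected set $\mathcal S'$ satisfies*

$$\mathbb E\,\frac{\{\mathrm{FD}(\mathcal S')-\sum_{j\in\mathcal S'}(1-w_j)\}^2}{|\mathcal S'|\vee1}\le s\,(7s^{-1/2}+4\rho)^{1/2}.\tag{6}$$

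*In particular, suppose $s\to\infty$ and $\rho\to0$, and let $A_k$ be the top-$k$ list of any data-dependent ranking. Then*

$$\max_{1\le k\le p}\frac{|\mathrm{FD}(A_k)-\sum_{j\in A_k}(1-w_j)|}{k\vee s}\to0\quad\text{in probability}.\tag{7}$$

Thus the sparse Bayes oracle has $\mathrm{FDP}\le q+o_P(1)$ whenever its size is of order $s$, and it is optimal in the sense of Lemma 5.

Inequality (5) is related to the pinning lemma (Montanari, 2008) and to overlap concentration (Barbier, 2021). Those results obtain decorrelation after adding side information about $\beta$. Chen and Issa (2025) obtain it in tensor models at points where a limiting free energy is differentiable. Inequality (5) concerns the original posterior at every parameter value. The reason is that revealing one random signal is nearly equivalent to adding a signal of one's own, which conveys no information.

## 6 Two Examples

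Let $p=2n$, $x_{2i-1}=e_i$ and $x_{2i}=\lambda e_i$. Let the noise be standard Gaussian and the coefficients i.i.d. from $(1-\rho)\delta_0+\rho G$, with $s=\rho p\to\infty$. By *power* we mean $\mathbb E\,\mathrm{TD}/s$.

**Proposition 1.** *(a) Take $\lambda=-1$, $G=N(\mu,1)$ and $\rho<1$ fixed. Any procedure with $\mathrm{FDR}\le q$ for all i.i.d. priors has power at most $\rho+2q+o(1)$. Yet for every $\epsilon>0$ and large $\mu$, a procedure that knows $G$ has $\mathbb P(\mathrm{FDP}>\epsilon)\to0$ and power at least $1-\rho-\epsilon$.*

*(b) Take $\lambda=1/2$ and $G$ uniform on $\{\pm4^l:p\le l<p+p^2\}$. Any procedure with $\mathrm{FDR}\le q$ for all symmetric i.i.d. priors has power at most $\rho+2q+o(1)$. Yet a procedure that knows $G$ recovers the support with probability tending to one.*

Part (a) shows that sign symmetry cannot be removed from Assumption 1 while keeping oracle power. Part (b) shows that Theorem 2 cannot be uniform over effect distributions. It also shows that knowledge of the prior cannot be dispensed with in the generality of Theorem 4.

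## 7 Discussion

Under signed exchangeability, correlation among the predictors limits what the Bayes oracle can discover. In the setting of Theorem 2, it imposes no further cost for finite-sample error control or for not knowing the prior.

There are four limitations.

1. The guarantee averages over the positions and signs of the coefficients. It need not hold when these are aligned with the design.
2. Algorithm 1 assumes Gaussian noise of known variance.
3. Adaptation to the prior is proved only for a fixed fraction of signals. By Proposition 1(b), an extension to sparse signals of growing size needs further conditions.
4. The convergence in Theorems 2 and 3 may be very slow, and the algorithm involves high-dimensional integration and optimization. We report no numerical results.

## 8 Appendix: Proofs

**Proof of Lemma 1.** We first bound the effect of changing one coefficient. Let $F:\mathbb R^n\to[0,1]$, and define $\bar F$ as in Definition 1. For measurable $\sigma$ with $|\sigma|\le1$, the Poisson identity $k\,\mathbb P(N=k)=m\,\mathbb P(N=k-1)$ gives

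$$m\,\mathbb E[\sigma(J,U)\{\bar F(x+a)-\bar F(x)\}]=\operatorname{Cov}\Big(F\big(x+\textstyle\sum_{i\le N}a_i\big),\ \sum_{i\le N}\sigma(J_i,U_i)\Big)\le\frac{\sqrt m}2 .$$

Choosing $\sigma$ as the sign of the difference yields, for every $x\in\mathbb R^n$,

$$\mathbb E|\bar F(x+a)-\bar F(x)|\le1/(2\sqrt m).\tag{8}$$

Let $A=\{j:|\beta_j|<B\}$, so $|A|\ge p/2$. Condition on $A$, $\beta_{A^c}$ and $\varepsilon$. The entries in $A$ remain uniformly permuted.

Write $v^{j\to t}$ for the vector $v$ with its $j$th entry replaced by $t$, and put $F_{j,t}(v)=\bar f_j(Xv^{j\to t}+\varepsilon)$. Let $v$ be fixed with $|v_l|\le B$ on $A$. Let $l$ be uniform on $A$ and $W$ uniform on $[0,1]$, independently. The law of $(l,W-v_l)$ has density at most $2/\varphi(B+1)$ with respect to that of $(J,U)$. By (8),

$$\mathbb E|F_{j,t}(v^{l\to W})-F_{j,t}(v)|\le\eta:=\frac1{\varphi(B+1)\sqrt m}.\tag{9}$$

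Define $K(u,t)=\mathbf 1\{u=0\}\varphi_h(t)-\kappa(t-u)$ and $\bar K(t)=|A|^{-1}\sum_{j\in A}K(\beta_j,t)$. The function $\bar K$ does not depend on the permutation. For $|u|<B$, we have $|K(u,t)-\bar K(t)|\le e(t)$, where $e(t)=2\sup_{|u|<B}|K(u,t)|$ is integrable. Put

$$\Delta_j(v,u)=\int F_{j,t}(v)\{K(u,t)-\bar K(t)\}\,dt,\qquad D_0=\frac1{|A|}\sum_{j\in A}\Delta_j(\beta,\beta_j).$$

Let $j,k,l$ be independent and uniform on $A$. Let $\beta'$ be $\beta$ with entries $j$ and $l$ exchanged. Then $(\beta',j,k,l)$ has the same law as $(\beta,j,k,l)$, so

$$\mathbb ED_0^2=\mathbb E[\Delta_j(\beta',\beta_l)\,\Delta_k(\beta',\beta'_k)].$$

We replace $\beta'$ by $\beta$ in this expression, using three facts.

- We have $\beta'_k=\beta_k$ except with probability $4/p$.
- Overwriting entry $l$ by $W$ makes $\beta$ and $\beta'$ agree outside entry $j$, which $F_{j,t}$ ignores. Thus (9) gives $\mathbb E|F_{j,t}(\beta')-F_{j,t}(\beta)|\le2\eta$.
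- Overwriting entries $j$ and $l$ in turn, by two independent uniforms, makes the vectors equal. Thus $\mathbb E|F_{k,t}(\beta')-F_{k,t}(\beta)|\le4\eta$.

It follows that

$$\mathbb ED_0^2\le\mathbb E[\Delta_j(\beta,\beta_l)\Delta_k(\beta,\beta_k)]+\|e\|_1^2(6\eta+8/p).$$

The expectation on the right vanishes after averaging over $l$.

Finally, put $\chi(t)=|A|^{-1}\sum_{j\in A}F_{j,t}(\beta)$. Since $\sum_{j\le p}K(\beta_j,\cdot)=pK_\nu$,

$$\sum_{j:\beta_j=0}f^h_j(y)-\widehat{\mathrm{FD}}(f,\kappa)=\sum_j\int F_{j,t}(\beta)K(\beta_j,t)\,dt=|A|D_0+p\int\chi K_\nu+\sum_{j\notin A}\int\{F_{j,t}(\beta)-\chi(t)\}K(\beta_j,t)\,dt .$$

Each term of the last sum is at most $\|\kappa\|_1$ in absolute value. The difference $D_1=\mathrm{FD}(\hat{\mathcal S}(f,h))-\sum_{j:\beta_j=0}f_j^h(y)$ has $\mathbb ED_1^2\le p/4$. Take $D=(|A|D_0+D_1)/p$. ∎

**Proof of Lemma 2.** (a) For each $r$, the cells that violate the inequality in (3) have total probability at most $\delta2^{-r-1}$. Sum over $r$.

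(b) We may assume that $\mathcal N$ is open and that $\operatorname{tr}H\ge\tau p$ for a constant $\tau>0$. Then $\|H\|_F^2\ge\tau^2p$.

*Step 1: i.i.d. coefficients.* For a symmetric law $\mu$ with characteristic function $\hat\mu$, put

$$\Phi_\mu(t)=\frac1p\sum_je^{-t^2(H-H^2)_{jj}/2}\prod_k\hat\mu(tH_{jk}).$$

This is the mean of $C_t(z)$ when the coefficients are i.i.d. from $\mu$.

Suppose $\mu$ is fixed, with variance $v$ and finite fourth moment. Write $z=Mo$, where $o=(\beta,\varepsilon)$ has independent entries and $MM^\top=H$. For every projection $\Pi$,

$$\mathbb E\|\Pi z\|^2\le(1+v)\operatorname{rank}\Pi,\qquad\mathbb E\|z\|^2\ge v\tau^2p,\qquad\operatorname{Var}(\|\Pi z\|^2/p)+\operatorname{Var}C_t(z)=O(1/p).\tag{10}$$

The first variance bound holds uniformly in $\Pi$, because $\|M^\top\Pi M\|_F^2\le p$. For the second, regard $C_t$ as a function of $o$. Then $\|\nabla C_t\|^2\le t^2/p$ and $|\partial_k^2C_t|\le t^2\|M_{\cdot k}\|^2/p$. The Efron–Stein inequality and Taylor expansion at $o_k=0$ give

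$$\operatorname{Var}C_t\le C\sum_k\big\{\mathbb E(\partial_kC_t)^2+t^4\|M_{\cdot k}\|^4/p^2\big\}=O(1/p).$$

Now take $\mu=\pi$. Obtain $z'$ from $z$ by deleting the coefficients larger than $B=\eta^{-1/4}$ in absolute value. Then $\mathbb Ee^{\langle x,z'\rangle}\le e^{B^2\|x\|^2/2}$ for all $x$. Integrating over a Gaussian $x$ gives $\mathbb E\exp\{\|\Pi_Az'\|^2/(4B^2)\}\le2^{|A|/2}$. A union bound over at most $(e/\eta)^{\eta p}$ sets, and the law of large numbers for the deleted part, give

$$T_\eta(z)\le\omega(\eta)+o_P(1),\qquad\omega(\eta)=2\eta^{1/4}\sqrt{\log(2e/\eta)}+\Big(\int_{|u|>\eta^{-1/4}}u^2\,d\pi\Big)^{1/2}.$$

Note that $\omega(\eta)\to0$ as $\eta\to0$.

*Step 2: reduction to one sequence.* Suppose (b) fails. By Step 1 and a diagonal argument, along a subsequence there are deterministic responses $y_p$ and vectors $b_p\in\mathcal C(y_p)$ with $\pi_{b_p}\notin\mathcal N$. They can be chosen so that, at $y_p$, we have $\limsup T_\eta\le\omega(\eta)$ and $C_t-\Phi_\pi(t)\to0$ for all rational $\eta$ and $t$.

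Apply (3) with a sufficiently large fixed $r$. For all such $\eta,t$ and every $\epsilon>0$, there is $c'>0$ such that, for large $p$,

$$P_{b_p}\big\{T_1\le\omega(1)+\epsilon,\ \ T_\eta\le\omega(\eta)+\epsilon,\ \ |C_t-\Phi_\pi(t)|\le\epsilon\big\}\ge c'/\log p .\tag{11}$$

*Step 3: the laws $\pi_{b_p}$ are tight.* Otherwise, along a subsequence, a fixed positive fraction of the entries of $b_p$ exceed some $B_p\to\infty$.

We use restricted invertibility (Spielman and Srivastava, 2012): a nonzero matrix $H$ with $p$ columns has a set $\mathcal J$ of at least $\lfloor\|H\|_F^2/(4\|H\|_{\rm op}^2)\rfloor$ columns whose least singular value is at least $\|H\|_F/(2\sqrt p)$. Here $|\mathcal J|\ge\lfloor\tau^2p/4\rfloor$, and the singular value is at least $\tau/2$.

Except with exponentially small probability, at least $c''p$ of the large entries fall in $\mathcal J$, for a constant $c''>0$. Condition on everything but their signs. Suppose two sign patterns both give $T_1\le\omega(1)+1$ and differ in $k$ places. Then $\tau B_p\sqrt k\le2(\omega(1)+1)\sqrt p$, so $k=o(p)$. All such patterns therefore lie in one Hamming ball of radius $o(p)$, which has exponentially small probability. This contradicts (11).

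Passing to a subsequence, we have $\pi_{b_p}\Rightarrow\nu$ for a symmetric law $\nu\ne\pi$.

*Step 4: $\Phi_\nu(t)-\Phi_\pi(t)\to0$.* Fix a rational $\eta\in(0,1)$ and $B$ with $\nu(\{B\})=0$ and $\nu(|u|>B)<\eta$. Let $\nu_B$ be $\nu$ conditioned on $[-B,B]$, and let $v_B$ be its variance. Under $P_{b_p}$, put $A=\{j:|\beta_j|>B\}$. Then $|A|\le\eta p$ for large $p$.

Draw an independent vector $\beta^B$ with i.i.d. entries from $\nu_B$. Rearrange its entries in $A^c$ into the same order as those of $\beta$, breaking ties at random. By exchangeability, $\beta^B$ is still i.i.d. given $A$. Both empirical laws on $A^c$ lie in any given weak neighborhood of $\nu_B$ with probability $1-O(1/p)$. Since they are supported in $[-B,B]$, we have $\|(\beta-\beta^B)_{A^c}\|\le\epsilon\sqrt p$ with probability $1-O(1/p)$.

Let $z^B=H\beta^B+\zeta$. The map $\mathrm{Id}-\Pi_A$ annihilates the columns of $H$ in $A$, so

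$$\|z-z^B\|\le\|\Pi_Az\|+\|\Pi_Az^B\|+\|(\beta-\beta^B)_{A^c}\|.$$

Apply (10) to $z^B$, conditionally on $A$. For large $p$, every event of probability $1-O(1/p)$ meets the event in (11). Put $d_B=\omega(\eta)+\sqrt{(1+v_B)\eta}$. Evaluating at a point of the intersection and letting $\epsilon\to0$, we get

$$\tau\sqrt{v_B}\le\omega(1)+d_B,\qquad\limsup_p|\Phi_\pi(t)-\Phi_{\nu_B}(t)|\le t\,d_B .$$

With $\eta<\tau^2$ fixed, the first inequality bounds $v_B$ as $B\to\infty$. Hence $\nu$ has finite variance, and $\nu_B\to\nu$ in the quadratic Wasserstein distance $W_2$. Coordinatewise coupling gives $|\Phi_{\nu_B}(t)-\Phi_\nu(t)|\le tW_2(\nu_B,\nu)$. Letting $B\to\infty$ and then $\eta\to0$ proves the claim for every rational $t>0$.

*Step 5: contradiction.* The law $\pi$ is determined by its moments, and both laws are symmetric. Let $2k$ be the first even order at which the moments of $\nu$ and $\pi$ differ, allowing that of $\nu$ to be infinite.

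The remainder $(-1)^k\{\cos x-\sum_{i<k}(-1)^ix^{2i}/(2i)!\}$ lies in $[0,x^{2k}/(2k)!]$. Dominated convergence, or Fatou's lemma in the infinite case, shows that $(\hat\nu(x)-\hat\pi(x))/x^{2k}$ has a nonzero, possibly infinite, limit at zero.

Choose a rational $t>0$ so small that, on $(0,t]$, the difference $\hat\nu-\hat\pi$ has a strict constant sign and both functions exceed $e^{-Cx^2}$. Since $\sum_kH_{jk}^2\le1$, no two terms of $\Phi_\nu(t)-\Phi_\pi(t)$ have opposite signs. At least $\tau p/2$ indices have $H_{jj}\ge\tau/2$. Therefore

$$|\Phi_\nu(t)-\Phi_\pi(t)|\ge\frac\tau2\,e^{-(C+1/2)t^2}\min_{\tau t/2\le x\le t}|\hat\nu(x)-\hat\pi(x)|>0,$$

which contradicts Step 4. ∎

**Proof of Lemma 3.** (a) Let $\varrho$ be the density of $\pi*N(0,1)$ with respect to $\pi$. Then $\varrho(0)=0$ and $\varrho(u)\le e^{u^2/c}/(\rho c)$. The likelihood ratio of $\beta+Ue_J$ against $\beta$ is $p^{-1}\sum_j\varrho(\beta_j)$. Truncating $\varrho$ at $\sqrt p$ gives

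$$\mathbb E\Big|\frac1p\sum_j\varrho(\beta_j)-1\Big|\le p^{-1/4}+2\,\mathbb P\{\varrho(\beta_1+U)>\sqrt p\}.$$

For large $p$, the last event forces $|\beta_1+U|\ge c'\sqrt{\log p}$. Its probability is $O(e^{-c''\sqrt{\log p}})=o(1/m)$.

(b) Let $\beta'=\beta+\sum_{i\le N}U_ie_{J_i}$. Convolution contracts total variation, so (a) gives $\mathrm{TV}(\beta',\beta)=o(1)$. Also $\beta'_j=\beta_j$ except with probability $m/p$. Finally, $\mathrm{TV}(\varepsilon+hU_0x_j,\varepsilon)\le h$. ∎

**Proof of Lemma 4.** Let $P$ be the true law of $y$, with density $\psi$. Put $L_j(u;y)=\psi(y-ux_j)/\psi(y)$.

*Step 1: the net.* We have $\log|\mathcal M|\le d\log(2p^2\ell^d+2)=O(\log^9p)=o(m)$.

For laws $\nu,\nu'$ on $[-\ell,\ell]$, the Hermite expansion of $\varphi(x-u)$ gives

$$\|\nu*\varphi-\nu'*\varphi\|_1\le\sum_{k\ge1}\frac{|\int u^k\,d(\nu-\nu')|}{\sqrt{k!}} .$$

For $k\ge d$ we have $\ell^k/\sqrt{k!}\le2^{-k}$. The sum is therefore $O(p^{-2})$ when $\nu$ and $\nu'$ lie in the same part. Since $\pi(|u|>\ell)=O(p^{-2})$, some $\nu^*\in\mathcal M$ has $\|\pi*\varphi-\nu^*{*}\varphi\|_1=O(p^{-2})$.

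Because $\|x_j\|\le1$, the noise has the law of $U_0x_j$ plus an independent Gaussian vector. So changing the law of one coefficient from $\pi$ to $\nu^*$ changes the law of $y$ by $O(p^{-2})$ in total variation.

Let $P_t^*$ be the law of $y+a_1+\dots+a_t$ under the prior $\nu^*$. Changing the coefficients one at a time and using Lemma 3(a), we obtain

$$\max_{0\le t\le m}\mathrm{TV}(P_t^*,P)\to0 .\tag{12}$$

*Step 2: the density ratios.* Let $Q_t$ have density $\psi_t$, and put $D_t=\mathrm{KL}(P_t^*\|Q_t)$. Then $0\le D_t\le\log|\mathcal M|$.

Consider the two laws of $(J,U,Y+Ux_J)$ obtained from $Y\sim P_t^*$ and $Y\sim Q_t$. Their divergence is $D_t$, and the divergence of their last components is $D_{t+1}$. Under the second law, the conditional law of $(J,U)$ given a last component $y$ has density $\psi_t(y-ux_j)/\psi_{t+1}(y)$ with respect to the law of $(J,U)$. Call this kernel $\Lambda_t$.

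By the chain rule and Pinsker's inequality, the first joint law is within $\sqrt{2(D_t-D_{t+1})}$ in $L^1$ of $P_{t+1}^*\otimes\Lambda_t$. Use (12) to replace both $P_t^*$ and $P_{t+1}^*$ by $P$. Uniformly in $t<m$,

$$\frac1p\sum_j\int\mathbb E\Big|L_j(u;y)-\frac{\psi_t(y-ux_j)}{\psi_{t+1}(y)}\Big|\varphi(u)\,du\le\sqrt{2(D_t-D_{t+1})}+o(1).$$

Averaging over $t$ and telescoping gives

$$\frac1p\sum_j\int\mathbb E|L_j(u;y)-\hat L_j(u;y)|\,\varphi(u)\,du\le\sqrt{2\log|\mathcal M|/m}+o(1)\to0 .\tag{13}$$

*Step 3: the posterior probabilities.* Let $\psi^{(j)}$ be the density of $y$ given $\beta_j=0$. Then $\psi(y)=\int\psi^{(j)}(y-ux_j)\,\pi(du)$. By (2),

$$\int L_j(u;y)\,\Gamma(du)=(1-\rho)\psi^{(j)}(y)/\psi(y)=1-w_j .$$

The measure $\delta_0-\Gamma$ has a density $\alpha^*\in L^1$. Since $L_j(0;y)=1$, we get $w_j=\int L_j(u;y)\alpha^*(u)\,du$.

We have $\mathbb EL_j(u;y)=1$, and every $\alpha\in\mathcal K$ is bounded by a multiple of $\varphi$. Hence (13) gives

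$$\limsup_p\frac1p\sum_j\mathbb E\Big|\int\hat L_j(u;y)\alpha(u)\,du-w_j\Big|\le\|\alpha-\alpha^*\|_1 .$$

Choose $\alpha$ with $\|\alpha-\alpha^*\|_1\le\epsilon\eta/2$, and let $f=f^{\alpha/\epsilon,\theta/\epsilon}$. Then $\limsup p^{-1}\sum_j\mathbb E|f_j(y)-R(w_j)|\le\eta/2$.

*Step 4: the perturbation.* Let $y'$ be as in Lemma 3(b), so that $f_j^h(y)=\mathbb E[f_j(y')\mid y]$. Since $y'$ is a function of $y$ and independent randomness,

$$\mathbb E\{w_j(y')-w_j(y)\}^2=\mathbb E\{I_j-w_j(y')\}^2-\mathbb E\{I_j-w_j(y)\}^2\le h+o(1).$$

Using Lemma 3(b) once more,

$$\mathbb E|f_j^h(y)-R(w_j(y))|\le\mathbb E|f_j(y)-R(w_j(y))|+h+\sqrt h/\epsilon+o(1).$$

Take $h$ small. ∎

**Proof of Theorem 1.** It suffices to work under a fixed $P_b$. By Lemma 2(a) and a union bound, with probability at least $1-\delta$ we have $b\in\mathcal C(y)$ and $\mathrm{FD}(\hat{\mathcal S}_r)-\widehat{\mathrm{FD}}_r\le\gamma_r(b)$ for all $r$. On this event all the bounds hold, and $\mathrm{FDP}\le q-\delta$. ∎

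**Proof of Lemma 5.** If $\mathrm{FDP}\le q'$ and $p_1\le2s$, then $|\mathcal S'|\le4s$. We may therefore replace $\mathcal S'$ by the empty set whenever $|\mathcal S'|>4s$, losing $o(s)$ expected true discoveries. After this change, $\mathbb E(\mathrm{FD}(\mathcal S')-q'|\mathcal S'|)_+=o(s)$.

Put $F=\sum_{j\in\mathcal S'}(1-w_j)$. Conditional Jensen's inequality gives $\mathbb E(F-q'|\mathcal S'|)_+=o(s)$. If $F\le q''|\mathcal S'|$, then $|\mathcal S'|\le|\mathcal S^*_{q''}|$, and so $\sum_{\mathcal S'}w_j\le\sum_{\mathcal S^*_{q''}}w_j$. Otherwise $|\mathcal S'|\le(F-q'|\mathcal S'|)/(q''-q')$. Taking expectations completes the proof. ∎

We prove Theorem 3 next, since Theorem 2 uses it.

**Proof of Theorem 3.** The first inequality follows from Theorem 1. For the second, let $\epsilon<1/2$.

Choose $\kappa\in\mathcal K$ with $\|\kappa-\varphi_h*\Gamma\|_1\le\epsilon$, so that $\|K_\pi\|_1\le\epsilon$ by (2). Let $r$ be the index of $(f,h,\kappa)$. For $B\ge1$, let $\mathcal N$ consist of the laws $\nu$ with

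$$\|(\nu-\pi)*\kappa\|_1<\epsilon,\qquad\nu(\{0\})<1-\rho+\epsilon,\qquad\nu(|u|\ge B)<\epsilon/(1+\|\kappa\|_1).$$

This set is weakly open, and it contains $\pi$ once $B$ is large. For $\nu\in\mathcal N$ we have $\|(K_\nu)_+\|_1\le3\epsilon$.

A basic weak neighborhood involves finitely many bounded test functions. By Chebyshev's inequality for the random signs, there is a neighborhood $\mathcal N'$ of $\pi$ with the following property. Uniformly over $\pi_b\in\mathcal N'$, the empirical law of $\beta$ lies in $\mathcal N$ with $P_b$-probability $1-O(1/p)$.

Condition on this empirical law and apply Lemma 1. Uniformly over $\pi_b\in\mathcal N'$,

$$P_b\{\mathrm{FD}(\hat{\mathcal S}_r)-\widehat{\mathrm{FD}}_r>5\epsilon p\}=O(m^{-1/2})=o(\delta).$$

Thus $\gamma_r(b)\le5\epsilon p$ for all such $b$ when $p$ is large. By Lemma 2, with probability tending to one, $\mathcal C(y)$ is nonempty and $\overline{\mathrm{FD}}_r\le\widehat{\mathrm{FD}}_r+5\epsilon p$.

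Under the true prior, the empirical law $\nu$ lies in $\mathcal N$ and satisfies $\|K_\nu\|_1\le3\epsilon$ with probability tending to one. Lemma 1 then gives $\widehat{\mathrm{FD}}_r\le\mathrm{FD}(\hat{\mathcal S}_r)+5\epsilon p$ with probability tending to one. Replace $\epsilon$ by $\epsilon/10$. ∎

**Proof of Theorem 2.** Put $k^*=|\mathcal S_{q'}^*|$ and $W^*=\sum_{j\in\mathcal S^*_{q'}}w_j$. Then $W^*\ge(1-q')k^*$ and $\mathbb EW^*=\mathbb E\,\mathrm{TD}(\mathcal S^*_{q'})$. By passing to subsequences, it suffices to treat two cases.

*Case 1: $\operatorname{tr}(H)/p\to0$.* Let $\lambda_i$ be the eigenvalues of $X^\top X$. Then $\sum\lambda_i\le p$ and $\sum\lambda_i/(1+\lambda_i)=o(p)$.

Let $v$ be the variance of $\pi$. The mutual information between $\beta$ and $y$ is at most $\frac12\sum\log(1+v\lambda_i)$. This is $o(p)$, because $\log(1+v\lambda)\le\epsilon\lambda+C_\epsilon\lambda/(1+\lambda)$ for every $\epsilon>0$.

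Independence of the coefficients and Pinsker's inequality give $\sum_j\mathbb E(w_j-\rho)^2=o(p)$. Since $k^*(1-q'-\rho)^2\le\sum_j(w_j-\rho)^2$, we have $\mathbb EW^*=o(p)$, and the claim holds.

*Case 2: $\liminf\operatorname{tr}(H)/p>0$.* Let $\epsilon$ be the reciprocal of a large integer, and put $R_\theta(w)=[(w-\theta)/\epsilon]_0^1$. By continuity, some $\theta\in[-\epsilon,1]$ has $\sum_jR_\theta(w_j)=k^*$. For this $\theta$,

$$W^*-\sum_jR_\theta(w_j)w_j=\sum_j\big\{\mathbf 1(j\in\mathcal S^*_{q'})-R_\theta(w_j)\big\}(w_j-\theta)\le\epsilon p,$$

because a term can be positive only when $0<w_j-\theta<\epsilon$.

Let $\Theta$ be the finite set of multiples of $\epsilon^2$ in $[-\epsilon,1]$. Rounding shows that, for every $y$, some $\theta\in\Theta$ satisfies

$$\Big|\sum_jR_\theta(w_j)-k^*\Big|\le\epsilon p,\qquad\sum_jR_\theta(w_j)w_j\ge W^*-2\epsilon p .\tag{14}$$

For $\theta\in\Theta$ and an index $r$, put

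$$\Delta_{\theta,r}=\Big||\hat{\mathcal S}_r|-\sum_jR_\theta(w_j)\Big|+\Big(\overline{\mathrm{FD}}_r-\sum_jR_\theta(w_j)(1-w_j)\Big)_+ .$$

We claim that a fixed index $r=r(\theta)$ can make $\limsup\mathbb E\Delta_{\theta,r}/p$ arbitrarily small. Choose $(f,h)$ by Lemma 4, and then choose $r$ by Theorem 3. Since $\overline{\mathrm{FD}}_r\le p$, the quantity $\mathbb E(\overline{\mathrm{FD}}_r-\mathrm{FD}(\hat{\mathcal S}_r))_+/p$ is then small.

Conditional Jensen's inequality, given $y$ and the $\xi_j$, allows us to replace $\mathrm{FD}(\hat{\mathcal S}_r)$ by $\sum_{j\in\hat{\mathcal S}_r}(1-w_j)$. Replacing the selection indicators by $f_j^h(y)$ costs $O(\sqrt p)$ in expectation. Lemma 4 now proves the claim.

Choose the indices so that $\limsup\sum_{\theta\in\Theta}\mathbb E\Delta_{\theta,r(\theta)}/p\le\epsilon^2$. With probability at least $1-\epsilon-o(1)$, all the $\Delta_{\theta,r(\theta)}$ are at most $\epsilon p$ and all the bounds of Theorem 1 hold. On this event, the index $r$ attached to the $\theta$ in (14) satisfies

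$$|\hat{\mathcal S}_r|\ge k^*-2\epsilon p,\qquad\overline{\mathrm{FD}}_r\le k^*-W^*+4\epsilon p\le q'k^*+4\epsilon p .$$

Let $p$ be so large that $\delta\le(q-q')/2$, and put $C=10/(q-q')$. If $k^*\ge C\epsilon p$, then $r$ qualifies in Step 3 of Algorithm 1. The output then satisfies

$$\mathrm{TD}(\hat{\mathcal S})\ge|\hat{\mathcal S}_r|-\overline{\mathrm{FD}}_r\ge W^*-6\epsilon p .$$

If $k^*<C\epsilon p$, then $W^*<C\epsilon p$. In both cases $\mathrm{TD}(\hat{\mathcal S})\ge W^*-C\epsilon p$. Take expectations and let $\epsilon\to0$.

For the second assertion, apply the first at a level $q''\in(q',q)$ and use Lemma 5. ∎

**Proof of Theorem 4.** Let $I=(I_j)$, $w=(w_j)$ and $\Sigma=\operatorname{Cov}(I\mid y)$. For $v\in[0,1]^p$, define

$$\mathcal G(v,I)=2\langle v,I\rangle-\|v\|^2=p_1-\|I-v\|^2 .$$

Among all randomized functions $v$ of $y$, the mean of $\mathcal G(v,I)$ is maximized by $w$. Call the maximum $\mathcal G_0$.

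Let $v^k(y)=\mathbb E[I\,I_k\mid y]/w_k$, with $v^k=0$ when $w_k=0$. Then $w_k(v^k-w)$ is the $k$th column of $\Sigma$.

Let $\tilde{\mathbb P}$ be the law under which $J$ is uniform and $\beta$ is conditioned on $\beta_J\ne0$. Equivalently,

$$\tilde{\mathbb E}F(J,\beta,y)=s^{-1}\,\mathbb E\sum_kI_kF(k,\beta,y).$$

Since $\tilde{\mathbb E}[I\mid J,y]=v^J(y)$ and $w_k\le1$,

$$s^{-1}\mathbb E\|\Sigma\|_F^2\le\tilde{\mathbb E}\|v^J-w\|^2=\tilde{\mathbb E}\|v^J\|^2-\tilde{\mathbb E}\,\mathcal G(w,I).\tag{15}$$

We compare both terms on the right with $\mathcal G_0$.

First, $-\mathbb E[p_1\mid y]\le\mathcal G(w,I)\le p_1$. Hence $\mathbb E\,\mathcal G(w,I)^2\le2\mathbb Ep_1^2\le4s^2$. As $\operatorname{Var}p_1\le s$,

$$\tilde{\mathbb E}\,\mathcal G(w,I)=\mathcal G_0+s^{-1}\operatorname{Cov}(p_1,\mathcal G(w,I))\ge\mathcal G_0-2\sqrt s .\tag{16}$$

Next put $\bar v^k=v^k\mathbf 1\{\|v^k\|^2\le2s\}$. We have $\|v^J\|^2\le\tilde{\mathbb E}[p_1\mid J,y]$ and $x\mathbf 1\{x>2s\}\le2(x-s)_+$. Under $\tilde{\mathbb P}$, the count $p_1$ is $1+\mathrm{Binomial}(p-1,\rho)$. Therefore

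$$\tilde{\mathbb E}\|v^J\|^2-\tilde{\mathbb E}\|\bar v^J\|^2\le2\tilde{\mathbb E}(p_1-s)_+\le2+\sqrt s .\tag{17}$$

Now return to the original model. Independently of the data, draw $J$ uniformly and $u\sim G$. Consider the estimator $v=\bar v^J(y+ux_J)$ of $I$.

Given $\beta_J=0$, the triple $(J,\beta+ue_J,y+ux_J)$ has law $\tilde{\mathbb P}$. Moreover, $\mathcal G(v,I)\ge\mathcal G(v,I+e_J)-2$ and $\tilde{\mathbb E}\,\mathcal G(\bar v^J,I)=\tilde{\mathbb E}\|\bar v^J\|^2$. The event $\beta_J\ne0$ has probability $\rho$, and on it $\mathcal G(v,I)\ge-2s$. Thus

$$\mathcal G_0\ge(1-\rho)\big(\tilde{\mathbb E}\|\bar v^J\|^2-2\big)-2\rho s\ge\tilde{\mathbb E}\|\bar v^J\|^2-2-4\rho s .\tag{18}$$

Substituting (16)–(18) in (15) gives $\mathbb E\|\Sigma\|_F^2\le s(4+3\sqrt s+4\rho s)$. This proves (5).

Given $y$ and the randomness used by $\mathcal S'$, the variance of $\mathrm{FD}(\mathcal S')$ is at most $|\mathcal S'|\,\|\Sigma\|_F$. Together with (5), this proves (6).

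For (7), write the error as $E_k=\sum_{j\in A_k}(w_j-I_j)$, and fix $\epsilon>0$. By (6), $E_k=o_P(s)$ at each of the finitely many points $k=\lfloor i\epsilon s\rfloor\wedge p$, $0\le i\le\lceil\epsilon^{-2}\rceil$. Since $|E_{k+1}-E_k|\le1$, we get $|E_k|\le\epsilon s+o_P(s)$ uniformly for $k\le s/\epsilon$. For larger $k$, with probability tending to one,

$$|E_k|\le\max\{p_1,\mathbb E[p_1\mid y]\}\le2s\le2\epsilon k .$$

Let $\epsilon\to0$. ∎

**Proof of Proposition 1.** Define $\beta'$ by $(\beta'_{2i-1},\beta'_{2i})=(\lambda\beta_{2i},\beta_{2i-1}/\lambda)$. Then $X\beta'=X\beta$, and the two supports are exchanged within each pair.

In (a), $\beta'$ is i.i.d. with nonzero part $N(-\mu,1)$. In (b), its law is within $1/p$ in total variation of the symmetric i.i.d. prior whose nonzero part is the law of $2u$, $u\sim G$. A valid procedure therefore has FDR at most $q+o(1)$ with respect to both $\beta$ and $\beta'$.

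Let $R$ be the number of its discoveries. Let $N_2$ be the number of indices in pairs with two nonzero coefficients, so that $\mathbb EN_2=\rho s$. Every other index is null for $\beta$ or for $\beta'$. Hence $Z=(1-N_2/R)_+\mathbf 1\{R>0\}$ is at most the sum of the two FDPs, and $\mathbb EZ\le2q+o(1)$.

Since $\mathrm{TD}\le\min\{R,p_1\}$, we have $\mathrm{TD}\le N_2+p_1Z$. Together with $\mathbb E|p_1-s|\le\sqrt s$, this gives both power bounds.

It remains to describe the procedures that know $G$. In (a), select $2i-1$ when $y_i>\mu/2$ and $2i$ when $y_i<-\mu/2$. As $\mu\to\infty$, the probability of a false selection in a pair tends to zero. The probability of finding a signal whose partner is null tends to one. The law of large numbers gives the claim.

In (b), rounding each $y_i$ to the nearest multiple of $4^{p-1}$ recovers $X\beta$ with probability tending to one. With probability $1-O(1/p)$, the exponents $l$ within each doubly occupied pair differ by at least three. Each $(X\beta)_i$ is then a sum of at most two signed, nonadjacent powers of two, and such a representation is unique. An even power identifies predictor $2i-1$, and an odd power identifies predictor $2i$. ∎
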